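\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Okounkov bodies and positivity under specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

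\begin{abstract}
In a family of polarized varieties, the Okounkov body of a divisor is constant only outside a countable union of subvarieties, and this union may contain every closed point when the base is countable. We prove an effective substitute for generic constancy, valid in every characteristic and over $\Z$. For fibers of dimension $n$, the Okounkov body and the moving Seshadri constant of $D$ on a special fiber lie between those of $D-\delta A$ and $D+\delta A$ on the generic fiber, outside one hypersurface of degree and logarithmic height $O(\delta^{-n-1})$. The same bound holds for the locus where nefness fails by more than $\delta$. Over a one-dimensional base, the fibers on which the volume jumps by $\delta$ have total degree $O(\delta^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}

The Okounkov bodies of Lazarsfeld--Musta\c{t}\u{a} (\cite{LM}) and Kaveh--Khovanskii (\cite{KK}) translate the positivity of a divisor into convex geometry. Choi--Hyun--Park--Won (\cite{CHPW}) and K\"uronya--Lozovanu (\cite{KL}) showed that these bodies detect the restricted and augmented base loci, hence nefness and ampleness, and that they control moving Seshadri constants.

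All of these invariants are defined by infinitely many linear systems, so they behave poorly in families. Okounkov bodies are constant on very general fibers (\cite[Theorem 5.1]{LM}), but this says nothing about a fiber defined over a number field or about a reduction modulo a prime. The exceptional set can indeed be Zariski dense. Nefness fails to be an open condition for $\R$-divisors over $\mathbb C$ (\cite{Les}), and for line bundles in positive and mixed characteristic (\cite{Lan}). The aim of this paper is to bound the exceptional set.

Let $R$ be an integral domain generated by finitely many elements $t_1,\dots,t_b$ over $\Lambda$, where $\Lambda$ is $\Z$ or a field. The \emph{size} of $g\in R$ is the least $\sigma\geq0$ such that $g$ is a polynomial in the $t_i$ of degree at most $\sigma$ whose coefficients, when $\Lambda=\Z$, have absolute values summing to at most $e^\sigma$. Let $\mc X\to S=\Spec R$ be a smooth projective morphism with geometrically connected fibers of dimension $n\geq1$. We fix an $\R$-divisor $D$ and a relatively ample divisor $A$ on $\mc X$. A subscript $s$ denotes restriction to the geometric fiber over a point $s\in S$, and $\eta$ is the generic point. A \emph{flag} on $\mc X$ is a chain of closed subschemes inducing an admissible flag on $X_\eta$. Its center is denoted by $x$, and $\Delta$ denotes the associated limiting Okounkov body. Constants may depend on these data, but never on $\delta$ or $s$.

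The first main result compares the Okounkov bodies of special fibers with those of the generic fiber.

\begin{theoremalpha}[=Theorem \ref{thm-sandwich}]\label{main1}
Fix a flag on $\mc X$. There is a constant $C$ with the following property. For every $0<\delta\leq1$, there is a nonzero $g\in R$ with $\size(g)\leq C\delta^{-n-1}$ such that, whenever $g(s)\neq0$,
$$
\Delta(D_\eta-\delta A_\eta)\subseteq\Delta(D_s)\subseteq\Delta(D_\eta+\delta A_\eta)
$$
and
$$
\eps(||D_\eta-\delta A_\eta||;x_\eta)\leq\eps(||D_s||;x_s)\leq\eps(||D_\eta+\delta A_\eta||;x_\eta).
$$
\end{theoremalpha}

No finite generation or Zariski decomposition is assumed, and $D$ need not be big.

We call $S$ a \emph{curve} if it is a smooth affine curve over the field $\Lambda$, or an open subscheme of the spectrum of the ring of integers of a number field. The \emph{degree} of a closed point $s$ is $[\kappa(s):\Lambda]$ in the first case and $\log\#\kappa(s)$ in the second. We write $d_H$ for the Hausdorff distance.

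\begin{corollaryalpha}[=Corollary \ref{cor-modp}]\label{maincor1}
Suppose that $S$ is a curve and that $D_\eta$ is big. Then the closed points $s$ with $d_H(\Delta(D_s),\Delta(D_\eta))\geq\delta$ have total degree $O(\delta^{-n-1})$. In particular, over $\Z$ we have
$$
d_H(\Delta(D_p),\Delta(D_\eta))=O\big((\log p)^{-1/(n+1)}\big)\qquad(p\to\infty).
$$
\end{corollaryalpha}

Next we bound the failure of the openness of nefness.

\begin{theoremalpha}[=Theorem \ref{thm-nef}]\label{main2}
Suppose that $D_\eta$ is nef. There is a constant $C$ such that, for every $0<\delta\leq1$, there is a nonzero $g\in R$ with $\size(g)\leq C\delta^{-n-1}$ for which $D_s+\delta A_s$ is ample whenever $g(s)\neq0$.
\end{theoremalpha}

Thus a nefness theorem for very general points gives a quantitative statement about rational points. For instance, Nagata's conjecture was recently proved for very general points by OpenAI (\cite{OAI}; see also \cite{Ito}), and we obtain the following for multipoint Seshadri constants.

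\begin{corollaryalpha}[=Corollary \ref{cor-nagata}]\label{maincor2}
Let $r\geq10$. Among the $r$-tuples of points of the plane with integer coordinates in $[1,N]$, all but a proportion $O_r(\delta^{-3}/N)$ consist of distinct points $p_1,\dots,p_r$ with $\eps(\mc O_{\P^2}(1);p_1,\dots,p_r)\geq1/\sqrt r-\delta$.
\end{corollaryalpha}

For volumes, the exponent does not depend on the dimension.

\begin{theoremalpha}[=Theorem \ref{thm-vol}]\label{main3}
Suppose that $S$ is a curve. There is a constant $C$ such that, for every $0<\delta\leq 1$,
$$
\sum_{s\,:\,\vol(D_s)\geq\vol(D_\eta)+\delta}\deg s\leq C\delta^{-2}.
$$
\end{theoremalpha}

The sum can have order $\delta^{-1}$, already for a ruled surface over $\Z[1/2]$ (see Example \ref{ex-fermat}). A polynomial bound is therefore of the right type.

The proofs have two ingredients. First, the Okounkov body of $D$ is determined up to an error of order $1/m$ by a single linear system in degree $m$, with the same constants on every fiber. We prove this with the trace of Frobenius, in the spirit of its use for base loci and Seshadri constants by Musta\c{t}\u{a} (\cite{Mus}) and Musta\c{t}\u{a}--Schwede (\cite{MS}). Second, the values of that linear system can change only where a determinant of size $O(m^{n+1})$ vanishes. This combines Eisenstein's classical estimate for algebraic power series with the divisibility of minors, which is familiar from determinant methods in Diophantine geometry. The closest earlier result known to us is Trivedi's theorem (\cite{Tri2}) that the normalized strong Harder--Narasimhan slopes of a vector bundle on a curve converge under reduction modulo $p$. It covers projective bundles over curves, with a better rate than Corollary \ref{maincor1}.

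These results fall short of exact specialization. They do not decide whether nefness of a \emph{line bundle} is an open condition in characteristic zero, or whether Nagata's conjecture holds exactly at some rational points for every $r$. We also do not know the optimal exponents.

The paper is organized as follows. Section \ref{sec-prelim} collects facts on Okounkov bodies, sizes and families. In Section \ref{sec-det}, we bound the locus where one linear system jumps. In Section \ref{sec-frob}, we approximate Okounkov bodies by one linear system. Section \ref{sec-ok} contains the proofs of Theorem \ref{main1} and Corollary \ref{maincor1}, and Section \ref{sec-nef} those of Theorem \ref{main2} and Corollary \ref{maincor2}. Theorem \ref{main3} is proved in Section \ref{sec-vol}.

\section{Preliminaries}\label{sec-prelim}

Line bundles are written additively, and $\N$ contains $0$.

\subsection{Okounkov bodies}\label{subsec-ok}
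Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field of any characteristic, and let $Y_\bullet$ be an admissible flag centered at $x$. Choose local parameters $z_1,\dots,z_n$ at $x$ such that $Y_i=\{z_1=\dots=z_i=0\}$ near $x$. For a nonzero section $f$ of a line bundle, let $\nu(f)\in\N^n$ be the least exponent in its Taylor expansion. It does not depend on the trivialization.

We use two orders on $\N^n$. The lexicographic order gives the valuation of the flag. The graded lexicographic order gives, after a unimodular change of coordinates in $\Z^n$, the valuation of an infinitesimal flag on the blow-up at $x$. All arguments below apply to both orders.

For a line bundle $M$, put $\Gamma(M):=\nu(H^0(X,M)\setminus\{0\})$. If $M$ is big, its Okounkov body $\Delta(M)$ is the closure of $\bigcup_k\frac1k\Gamma(kM)$, and this extends by homogeneity and continuity to big $\R$-divisors. For a pseudoeffective $\R$-divisor $D$, we write
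$$
\Delta(D):=\bigcap_{\epsilon>0}\Delta(D+\epsilon A)\qquad(A\text{ ample})
$$
for the limiting Okounkov body. We put $\Delta(D):=\emptyset$ if $D$ is not pseudoeffective. We use the following standard properties (see \cite{LM}, \cite[Section 3]{CHPW}).
\begin{enumerate}
\item[(O1)] $\#\Gamma(M)=h^0(X,M)$ and $\Gamma(M)\subseteq\Delta(M)$.
\item[(O2)] $\Delta(D)$ is compact and convex, $\Delta(tD)=t\Delta(D)$ for $t>0$, and $\Delta(D)+\Delta(D')\subseteq\Delta(D+D')$.
\item[(O3)] If $D'$ is nef, then $0\in\Delta(D')$, so $\Delta(D)\subseteq\Delta(D+D')$.
\item[(O4)] $n!\vol_{\R^n}(\Delta(D))=\vol(D)$.
\end{enumerate}

\subsection{Moving Seshadri constants}
Let $\blacktriangle:=\{u\in\R^n_{\geq0}\mid u_1+\dots+u_n\leq1\}$. For the graded order, we have
\begin{equation}\label{eq-sesh}
\eps(||D||;x)=\sup\{\xi\geq0\mid\xi\blacktriangle\subseteq\Delta(D)\},
\end{equation}
where the supremum of the empty set is $0$. For big $D$, this is \cite[Theorem C]{KL}; see \cite{PS} for arbitrary characteristic, where the left side is defined by asymptotic separation of jets. If $D$ is not big, both sides vanish.

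\subsection{Sizes}\label{subsec-size}
The size satisfies
\begin{equation}\label{eq-size}
\begin{aligned}
\size(gg')&\leq\size(g)+\size(g'),\\
\size(g_1+\dots+g_N)&\leq\max_i\size(g_i)+\log N.
\end{aligned}
\end{equation}
A change of generators of $R$ changes $1+\size(g)$ by a bounded factor.

We may shrink $S$ in all of our theorems. Indeed, if $g\in R[1/a]$ has size $\sigma$, then $a^{\lceil\sigma\rceil+1}g\in R$ has size $O(1+\sigma)$ and vanishes on $\{a=0\}$.

We may also replace $R$ by a domain $R'$ that is finite and free over $R$. By \eqref{eq-size}, an element $g'\in R'$ of size $\sigma$ acts on $R'$ by a matrix whose entries have size $O(1+\sigma)$. Its norm therefore has size $O(1+\sigma)$, and $g'$ has no zero above a point where the norm does not vanish. In particular, after shrinking $S$ and passing to a finite \'etale cover, we may always assume that $\mc X$ has a flag.

If $S$ is a curve, the product formula gives
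\begin{equation}\label{eq-product}
\sum_{s}\ord_s(g)\deg s=O(1+\size(g))\qquad(0\neq g\in R).
\end{equation}

\subsection{Families}\label{subsec-fam}
Choose relatively very ample line bundles $A_1,\dots,A_\rho$ such that $A_1$ is a large multiple of $A$ and $D\sim_\R\sum d_iA_i$ with $d_i\in\R$. Replacing $A$ by a multiple only changes the constants in our theorems, so we assume $A=A_1$. Fix an integer $c$ such that $cA-\sum A_i$ is relatively ample. If $R$ is finite there is nothing to prove, so we assume that it is infinite. After shrinking $S$, the following hold.
\begin{enumerate}
\item[(F1)] The center $x$ is a section, and the flag is admissible on every fiber. On an affine neighborhood $U$ of $x$, the flag is defined by \'etale coordinates $z_1,\dots,z_n$ over $R$.
\item[(F2)] There are sections $\sigma_0,\dots,\sigma_n$ of $A$ and $\tau$ of $A-K_{\mc X/S}$ such that, on every fiber, $\nu(\sigma_0)=\nu(\tau)=0$ and $\nu(\sigma_i)$ is the $i$-th basis vector for $i\geq1$.
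\item[(F3)] There are sections $b_{i0},\dots,b_{in}$ of $A_i$ such that the $n+1$ divisors $\{\prod_ib_{ij}=0\}$ have no common point, and $b_{i0}$ is nowhere zero on $U$.
\item[(F4)] There is an integer $a_0\geq1$ with the following property. If $P=\sum p_iA_i$ with integers $p_i\geq a_0$, then $P_s$ has no higher cohomology for any $s$, and $H^0(X_s,P_s)$ is spanned by the monomials of multidegree $(p_i)$ in fixed finite sets of sections of the $A_i$.
\end{enumerate}
Conditions (F1)--(F3) are spread out from the generic fiber. For (F2), take $\sigma_0$ vanishing along the polar divisors of the $z_i$ but not at $x$, and put $\sigma_i=z_i\sigma_0$. For (F3), take general sections. Condition (F4) is Serre vanishing for the embedding of $\mc X$ in a product of projective spaces, together with base change.

We write $\Gamma_s(M)$ and $\Delta_s(D)$ for $\Gamma(M_s)$ and $\Delta(D_s)$.

\section{Specialization of linear systems via determinants}\label{sec-det}

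In this section, we bound the locus where the cohomology or the set of values of one line bundle differs from the generic one. We begin with a form of Eisenstein's theorem.

\begin{lemma}\label{lem-eis}
Let $f\in\mc O(U)$ have Taylor expansion $\sum f_\alpha z^\alpha\in R[[z]]$ along $x$. Then $\size(f_\alpha)=O(1+|\alpha|)$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_l$ be generators of $\mc O(U)$ over $R[z]$ that vanish along $x$. By \eqref{eq-size}, it suffices to treat the $y_j$. The $z_i$ generate the conormal module of $x$, so there are relations
$$
y_j=Q_j(z,y),\qquad Q_j\in(z)+(y)^2\subseteq R[z,y].
$$
These relations determine the expansions of the $y_j$ recursively. Lift the coefficients of the $Q_j$ to $\Lambda[T_1,\dots,T_b]$, with degrees at most $d$, and solve the lifted system.

Every monomial of $Q_j$ contains a factor $z_i$ or at least two factors from $y$. Induction on $|\alpha|\geq1$ then shows that the coefficient of $z^\alpha$ in the solution has degree at most $(2|\alpha|-1)d$.

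If $\Lambda=\Z$, replace each coefficient of $Q_j$ by the sum of the absolute values of its integer coefficients. The solution of the resulting system majorizes the corresponding sums for our solution. It converges near $0$ by the implicit function theorem, so its coefficients grow at most exponentially.
\end{proof}

The following is the main result of this section.

\begin{proposition}\label{prop-det}
There is a constant $C$ with the following property. Let $m\geq1$, and let $M=\sum a_iA_i$ with integers $|a_i|\leq m$. Then there is a nonzero $g_M\in R$ with $\size(g_M)\leq Cm^{n+1}$ such that:
\begin{enumerate}
\item[$(1)$] If $g_M(s)\neq0$, then $h^j(X_s,M_s)=h^j(X_\eta,M_\eta)$ for all $j$, and $\Gamma_s(M)=\Gamma_\eta(M)$.
\item[$(2)$] If $h^0(X_s,M_s)=h^0(X_\eta,M_\eta)+k$, then $g_M\in\mathfrak m_s^k\subseteq\mc O_{S,s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=P-Q$, where $P=\sum p_iA_i$ and $Q=\sum q_iA_i$ have integer coefficients with $p_i\geq a_0$, $q_i\geq0$ and $p_i,q_i\leq m+a_0$. By (F3), the sections $b_j:=\prod_ib_{ij}^{q_i}$ of $Q$, for $0\leq j\leq n$, have no common zero. Their Koszul complex gives an exact sequence
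$$
0\to M\to P^{\oplus(n+1)}\to(P+Q)^{\oplus\binom{n+1}2}\to\dots\to P+nQ\to0
$$
on every fiber. By (F4), the cohomology of $M_s$ is that of the complex
$$
K_s^j:=H^0(X_s,P_s+jQ_s)^{\oplus\binom{n+1}{j+1}},\qquad d_s^j\colon K_s^j\to K_s^{j+1}\qquad(0\leq j\leq n),
$$
and $\dim K_s^j$ does not depend on $s$.

We now represent the differentials by matrices over $R$. Trivialize $A_i$ on $U$ by $b_{i0}$. Sections then become power series, and $b_0$ becomes $1$. Put $T:=\{\alpha\in\N^n\mid|\alpha|\leq C_0m\}$, so that $\#T=O(m^n)$. An effective divisor $E$ on a fiber has multiplicity at most $E\cdot A_s^{n-1}$ at every point. Hence, for $C_0$ large and independent of $m$ and $s$, a section of $P_s+jQ_s$ with $0\leq j\leq n$ is determined by its Taylor coefficients in $T$. Moreover,
$$
W:=\Gamma_\eta(M)\subseteq m\Delta_\eta(A_1+\dots+A_\rho)
$$
by (O1)--(O3), so we may assume that $W\subseteq T$.

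Apply $d^j$ to the monomial spanning vectors of $K^j$ given by (F4), and record the Taylor coefficients in $T$ of the results. This gives a matrix $\Psi^j$ over $R$ with $O(m^n)$ rows such that
$$
\rank\Psi^j(s)=\rank d_s^j\qquad\text{for all }s\in S.
$$
For a column vector $\lambda$, let $u(\lambda)$ be the component indexed by $b_0$ of the corresponding element of $K^0$. Since $b_0=1$, the map $\lambda\mapsto u(\lambda)$ sends $\ker\Psi^0(s)$ onto the space of Taylor expansions of sections of $M_s$. Let $\Psi_W$ be the matrix obtained from $\Psi^0$ by adding the rows that record the coefficients of $u(\lambda)$ in $W$. Then $\rank\Psi_W(s)-\rank\Psi^0(s)$ is the rank of the map that sends a section of $M_s$ to its coefficients in $W$. At $\eta$, this rank is $\#W$.

For each of $\Psi^0,\dots,\Psi^{n-1},\Psi_W$, choose a nonzero minor whose order is the generic rank. A minor of order zero is $1$. Let $g_M$ be the product of these minors.

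Each matrix entry is, up to sign, zero or a coefficient of order at most $C_0m$ in a product of $O(m)$ functions from a fixed finite subset of $\mc O(U)$. Such a coefficient is a sum of $e^{O(m)}$ terms, and each term has size $O(m)$ by Lemma \ref{lem-eis}. So the entries have size $O(m)$. A minor of order $N=O(m^n)$ has size at most $O(Nm)+\log N!=O(m^{n+1})$. This proves the bound on $\size(g_M)$.

If $h^0$ jumps by $k$ at $s$, then the rank of $\Psi^0$ drops by $k$. After row operations over $\mc O_{S,s}$, the chosen square submatrix of $\Psi^0$ has at least $k$ rows with entries in $\mathfrak m_s$. This proves (2).

Now suppose that $g_M(s)\neq0$. Then all of our matrices have their generic rank at $s$, which gives the equality of the $h^j$. Furthermore, the cokernel of $\Psi^0$ is free over $\mc O:=\mc O_{S,s}$, so the formation of its kernel commutes with reduction modulo $\mathfrak m_s$. The map from this kernel to $\mc O^W$ given by the coefficients of $u(\lambda)$ is surjective modulo $\mathfrak m_s$, and hence surjective.

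For $\beta\in W$, choose $\lambda$ in the kernel such that $u(\lambda)\in\mc O[[z]]$ has coefficient $1$ at $\beta$ and coefficient $0$ at the other elements of $W$. On the generic fiber, $u(\lambda)$ is a nonzero section of $M_\eta$. Its least exponent lies in $W$, so it is $\beta$. The reduction of $u(\lambda)$ is then a section of $M_s$ with least exponent $\beta$. Thus $W\subseteq\Gamma_s(M)$, and equality follows from (O1).
\end{proof}

\section{Approximation of Okounkov bodies via Frobenius}\label{sec-frob}

In this section, we compare the Okounkov body on a fiber with the values of a single linear system. The constants must not depend on the fiber, and in particular not on its characteristic.

\begin{proposition}\label{prop-frob}
For every $s\in S$ and every line bundle $M$ on $X_s$, we have
\begin{enumerate}
\item[$(1)$] $\Gamma(M)+[0,1]^n\subseteq\Delta(M+nA_s)$.
\item[$(2)$] $\Delta(M)\subseteq\Gamma(M+(n+3)A_s)+[0,1]^n$.
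\end{enumerate}
\end{proposition}

\begin{proof}
We omit the subscript $s$.

\noindent$(1)$ By (F2), $\Delta(A)$ contains $\blacktriangle$, so $\Delta(nA)$ contains $[0,1]^n$. Now apply (O1) and (O2).

\noindent$(2)$ We may assume that $M$ is pseudoeffective. Then $M':=M+A$ is big and $\Delta(M)\subseteq\Delta(M')$. Put $N:=M'+(n+2)A$. The set $\Gamma(N)+[0,1]^n$ is closed, so it suffices to show that
\begin{equation}\label{eq-claim}
\nu(f)/k\in\Gamma(N)+[0,1]^n\qquad\text{for every }0\neq f\in H^0(X,kM').
\end{equation}

Suppose first that the characteristic is $p>0$. Let $q=p^e$ be large, and write $q=ak+j$ with $0\leq j<k$. There are only finitely many possible $j$, so there is a section $h$ of $jM'+qA$ that does not vanish at $x$. Write
$$
a\nu(f)=q\beta+\gamma,\qquad\beta\in\N^n,\quad\gamma\in\{0,\dots,q-1\}^n,
$$
and consider the section
$$
G:=f^a\,h\,\tau^{q-1}\,\sigma_0^{\,n+1+|\gamma|}\prod_{i=1}^n\sigma_i^{\,q-1-\gamma_i}\in H^0(X,qN+(1-q)K_X).
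$$
We have $\nu(G)=q\beta+(q-1)\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Twisting the trace $F^e_*\omega_X\to\omega_X$ by $N-K_X$ gives an additive map
$$
\operatorname{Tr}\colon H^0(X,qN+(1-q)K_X)\to H^0(X,N).
$$
Trivialize $K_X$ near $x$ by $dz_1\wedge\dots\wedge dz_n$, and trivialize $qN$ by the $q$-th power of a local frame of $N$. Then (see \cite[Section 1.3]{BK})
$$
\operatorname{Tr}\Big(\sum_\alpha c_\alpha z^\alpha\Big)=\sum_{\beta'}c_{q\beta'+(q-1)\mathbf 1}^{1/q}\,z^{\beta'}.
$$
The map $\beta'\mapsto q\beta'+(q-1)\mathbf 1$ preserves the order, and the least exponent of $G$ is the image of $\beta$. Therefore $\nu(\operatorname{Tr}G)=\beta$. It follows that
$$
a\nu(f)/q\in\beta+[0,1]^n\subseteq\Gamma(N)+[0,1]^n.
$$
Letting $e\to\infty$ gives \eqref{eq-claim}. This argument did not use the bigness of $M'$.

Now suppose that the characteristic is zero. Spread out $X$, the flag, the line bundles, and the sections $f,\sigma_i,\tau$ over a finitely generated subring of the ground field. Invert the leading coefficients of these sections, so that their values are constant. By Proposition \ref{prop-det}(1), applied to this new family, $\Gamma(N)$ is constant over a dense open subset of its base. That subset has a closed point, which has positive characteristic. So \eqref{eq-claim} follows from the previous case.
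\end{proof}

\section{Okounkov bodies and moving Seshadri constants}\label{sec-ok}

In this section, we prove Theorem \ref{main1} and Corollary \ref{maincor1}. For an integer $m\geq1$, put
$$
M_m:=\sum\lfloor md_i\rfloor A_i,\qquad M_m^+:=M_m+(c+n+3)A,\qquad M_m^-:=M_m-nA,
$$
and let $c':=c+2n+3$. The divisors $mD-M_m$ and $M_m+cA-mD$ are nef on every fiber. By Proposition \ref{prop-frob} and (O3), we have for every $s\in S$, including $s=\eta$,
\begin{align}
\Delta_s(mD)&\subseteq\Gamma_s(M_m^+)+[0,1]^n\subseteq\Delta_s(mD+c'A),\label{eq-plus}\\
\Delta_s(mD-c'A)&\subseteq\Gamma_s(M_m^-)+[0,1]^n\subseteq\Delta_s(mD).\label{eq-minus}
\end{align}

\begin{theorem}\label{thm-sandwich}
There is a constant $C$ such that, for every $0<\delta\leq1$, there is a nonzero $g\in R$ with $\size(g)\leq C\delta^{-n-1}$ for which $g(s)\neq0$ implies
$$
\Delta(D_\eta-\delta A_\eta)\subseteq\Delta(D_s)\subseteq\Delta(D_\eta+\delta A_\eta)
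$$
and
$$
\eps(||D_\eta-\delta A_\eta||;x_\eta)\leq\eps(||D_s||;x_s)\leq\eps(||D_\eta+\delta A_\eta||;x_\eta).
$$
\end{theorem}

\begin{proof}
Let $m:=\lceil c'/\delta\rceil$. Let $g$ be the product of the elements given by Proposition \ref{prop-det} for $M_m^+$ and $M_m^-$ and for both orders. Then $\size(g)=O(m^{n+1})$. If $g(s)\neq0$, then $\Gamma_s(M_m^\pm)=\Gamma_\eta(M_m^\pm)$. Using \eqref{eq-minus} and \eqref{eq-plus} at both $s$ and $\eta$, we obtain
$$
\Delta_\eta(mD-c'A)\subseteq\Delta_s(mD)\subseteq\Delta_\eta(mD+c'A).
$$
Dividing by $m$ and applying (O3) gives the inclusions for both orders. The inequalities follow from the inclusions for the graded order and \eqref{eq-sesh}.
\end{proof}

In the next statement, we discard the finitely many fibers on which the flag is not admissible.

\begin{corollary}\label{cor-modp}
Suppose that $S$ is a curve and that $D_\eta$ is big. For $0<\delta\leq1$, the closed points $s$ with $d_H(\Delta(D_s),\Delta(D_\eta))\geq\delta$ have total degree $O(\delta^{-n-1})$. In particular,
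$$
d_H(\Delta(D_s),\Delta(D_\eta))=O\big((\deg s)^{-1/(n+1)}\big).
$$
\end{corollary}

\begin{proof}
Choose $t>0$ such that $tD_\eta-A_\eta$ is big, and choose $u\in\Delta_\eta(tD-A)$. For $\delta<1/t$, property (O2) gives
$$
(1-t\delta)\Delta_\eta(D)+\delta u\subseteq\Delta_\eta(D-\delta A),\qquad
\Delta_\eta(D+\delta A)+\delta u\subseteq(1+t\delta)\Delta_\eta(D).
$$
By Theorem \ref{thm-sandwich}, we get $d_H(\Delta(D_s),\Delta(D_\eta))=O(\delta)$ outside the zeros of an element of size $O(\delta^{-n-1})$. After rescaling $\delta$, the first assertion follows from \eqref{eq-product}. The second follows because the degree of one exceptional point is at most the total degree.
\end{proof}

\section{Nefness}\label{sec-nef}

In this section, we prove Theorem \ref{main2} and Corollary \ref{maincor2}. Nefness concerns all points of a fiber at once, so we use the higher cohomology in Proposition \ref{prop-det} in place of the values at one point.

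\begin{theorem}\label{thm-nef}
Suppose that $D_\eta$ is nef. There is a constant $C$ such that, for every $0<\delta\leq1$, there is a nonzero $g\in R$ with $\size(g)\leq C\delta^{-n-1}$ for which $D_s+\delta A_s$ is ample whenever $g(s)\neq0$.
\end{theorem}

\begin{proof}
Fujita's vanishing theorem (\cite{Fuj}) holds in every characteristic. It gives an integer $e\geq n$ such that
$$
H^j(X_\eta,N+(e-j)A_\eta)=0\qquad(1\leq j\leq n)
$$
for every nef line bundle $N$ on $X_\eta$. Put $m:=\lceil(c+e)/\delta\rceil$ and $M:=\sum\lceil md_i\rceil A_i$. Then $M_\eta$ is nef. Let $g$ be the product of the elements given by Proposition \ref{prop-det} for the line bundles $M+(e-j)A$, where $1\leq j\leq n$. Its size is $O(m^{n+1})$.

If $g(s)\neq0$, then $H^j(X_s,M_s+(e-j)A_s)=0$ for all $j\geq1$. Thus $M_s+eA_s$ is $0$-regular with respect to $A_s$, and hence globally generated. Now
$$
mD+(c+e)A\sim_\R(M+eA)+\Big(cA-\sum(\lceil md_i\rceil-md_i)A_i\Big),
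$$
and the last summand is relatively ample. Since $(c+e)/m\leq\delta$, the divisor $D_s+\delta A_s$ is ample.
\end{proof}

\begin{corollary}\label{cor-nagata}
Let $r\geq10$ and $0<\delta\leq1$. There is a nonzero polynomial $g\in\Z[x_1,y_1,\dots,x_r,y_r]$ of degree and logarithmic height $O_r(\delta^{-3})$ with the following property. Over any field, points $p_i=(x_i,y_i)$ at which $g$ does not vanish are distinct and satisfy
$$
\eps(\mc O_{\P^2}(1);p_1,\dots,p_r)\geq\frac1{\sqrt r}-\delta.
$$
In particular, this holds for all but a proportion $O_r(\delta^{-3}/N)$ of the $r$-tuples with integer coordinates in $[1,N]$.
\end{corollary}

\begin{proof}
Let $R$ be obtained from $\Z[x_1,y_1,\dots,x_r,y_r]$ by inverting $\prod_{i<j}(x_i-x_j)$, and let $\mc X$ be the blow-up of $\P^2_R$ along the $r$ tautological sections. Denote the pullback of a line by $H$ and the sum of the exceptional divisors by $E$.

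By \cite{OAI}, a plane curve of degree $d$ has total multiplicity less than $d\sqrt r$ at $r\geq10$ very general complex points. Thus $D:=\sqrt rH-E$ is nef on $X_\eta$. Apply Theorem \ref{thm-nef} with a relatively ample divisor $A=aH-E$, and clear denominators as in Subsection \ref{subsec-size}. Where the resulting polynomial does not vanish, the Seshadri constant is at least
$$
\frac{1+\delta}{\sqrt r+a\delta}\geq\frac1{\sqrt r}-\frac{a\delta}r.
$$
Rescaling $\delta$ gives the first assertion. The second follows because a nonzero polynomial of degree $d$ vanishes on a proportion at most $d/N$ of $\{1,\dots,N\}^{2r}$.
\end{proof}

\section{Jumps of the volume}\label{sec-vol}

In this section, we prove Theorem \ref{main3}. A jump of the volume forces a large jump of one linear system, so the determinant of Section \ref{sec-det} vanishes to high order.

\begin{theorem}\label{thm-vol}
Suppose that $S$ is a curve. There is a constant $C$ such that, for every $0<\delta\leq1$,
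$$
\sum_{s\,:\,\vol(D_s)\geq\vol(D_\eta)+\delta}\deg s\leq C\delta^{-2}.
$$
\end{theorem}

\begin{proof}
Removing finitely many points of $S$ and passing to a finite \'etale cover only change $C$. So we may assume that we are in the situation of Subsection \ref{subsec-fam}. The set $\Gamma_s(M_m^+)+[0,1]^n$ has Euclidean volume $h^0(X_s,M_m^+)$. By \eqref{eq-plus} and (O4),
$$
m^n\vol(D_s)\leq n!\,h^0(X_s,M_m^+),\qquad
n!\,h^0(X_\eta,M_m^+)\leq m^n\vol\Big(D_\eta+\frac{c'}mA_\eta\Big).
$$
The volume function of $X_\eta$ is locally Lipschitz (\cite[Theorem 2.2.44]{Laz}, whose proof does not depend on the characteristic). Hence the last term is at most $m^n(\vol(D_\eta)+C_1/m)$ for some $C_1\geq1$ independent of $m$.

Take $m:=\lceil2C_1/\delta\rceil$. If $\vol(D_s)\geq\vol(D_\eta)+\delta$, then
$$
h^0(X_s,M_m^+)-h^0(X_\eta,M_m^+)\geq\frac{\delta m^n}{2\,n!}.
$$
By Proposition \ref{prop-det}(2), the element $g_{M_m^+}$ vanishes at $s$ to at least this order. Summing over these points and using \eqref{eq-product}, we obtain
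$$
\frac{\delta m^n}{2\,n!}\sum_s\deg s=O(m^{n+1}).
$$
Thus $\sum_s\deg s=O(m/\delta)=O(\delta^{-2})$.
\end{proof}

The following known example shows that the exponent $2$ cannot be replaced by a number less than $1$.

\begin{example}\label{ex-fermat}
Let $Y\subseteq\P^2$ be the Fermat quartic over $\Z[1/2]$, and let $V:=\Omega^1_{\P^2}(1)|_Y$. This bundle has rank $2$ and degree $-4$. For an odd prime $p$, let
$$
\theta_p:=p^{-e}\big(\mu_{\max}(F^{e*}V_p)-\mu_{\min}(F^{e*}V_p)\big)\qquad(e\gg0).
$$
By Brenner and Trivedi (\cite{Bre}, \cite{Tri1}), the Hilbert--Kunz multiplicity of the homogeneous coordinate ring of $Y_p$ is $3+\theta_p^2/16$. By Han--Monsky (\cite{HM}), it equals $3+p^{-2}$ when $p\equiv\pm3\pmod8$. For these primes, $\theta_p=4/p$.

Let $\mc X:=\P(V)$, and let $D$ be the sum of $\mc O_{\P(V)}(1)$ and half the pullback of $\mc O_Y(1)$. The volume formula for a ruled surface gives
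$$
\vol(D_p)=2\int_0^1\max\Big\{\theta_p\Big(t-\frac12\Big),0\Big\}\,dt=\frac{\theta_p}4=\frac1p\qquad(p\equiv\pm3\bmod8).
$$
By semicontinuity, $\vol(D_\eta)=0$. By the prime number theorem for arithmetic progressions, the sum in Theorem \ref{thm-vol} is at least $(\frac12+o(1))\delta^{-1}$. Furthermore, $\sum_p(\vol(D_p)-\vol(D_\eta))\log p$ diverges. In contrast, Theorem \ref{thm-vol} shows that $\sum_s(\vol(D_s)-\vol(D_\eta))^{a}\deg s$ converges for every $a>2$ and every family over a curve.
\end{example}

\end{document}
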